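\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textit{#1}\quad}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\quad}

\begin{document}

\title{Optimal drift estimation for Hermite Ornstein-Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately $\theta$ can be estimated in the equation $dX_t=-\theta X_tdt+\sigma dZ_t$, where $Z$ is a Hermite process of any order $q\ge2$ and Hurst parameter $H\in(\frac12,1)$. If $X$ is sampled with step $\Delta\le1$ up to time $T\ge1$, the minimax mean squared error is of exact order $\Delta^{2H-1}/T$, uniformly in $\Delta$ and $T$. The main tool is a local nonlinear filter which reconstructs $Z$ from its second differences, with an asymptotically Brownian error. The filter recovers every absolutely continuous drift exactly from one path on a bounded interval, so Girsanov's theorem fails for all $q\ge2$. It also yields a mixed normal least squares estimator for nonlinear equations, and the sharp minimax constant for a constant drift.
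\end{abstract}

\section{Introduction}

Consider the Langevin equation
\begin{equation}\label{ou}
X_t=-\theta\int_0^tX_s\,ds+\sigma Z_t,
\end{equation}
where the law of the noise $\sigma Z$ is known and $\theta>0$ is not. The basic statistical question is how accurately $\theta$ can be estimated from one trajectory on $[0,T]$. When $Z$ is a fractional Brownian motion, the maximum likelihood estimator is available and has rate $\sqrt T$ (see \cite{KL}, \cite{BK}). Hu and Nualart \cite{HN} obtained the same rate for a least squares estimator and a moment estimator when $\frac12<H<\frac34$. For $H>\frac34$ long memory slows these two estimators down \cite{HNZ}. By Girsanov's theorem, no estimator is consistent on a bounded interval.

Fractional Brownian motion is the member of order $q=1$ of the family of Hermite processes, which are the scaling limits of nonlinear functions of long memory Gaussian sequences (\cite{DM}, \cite{Ta}). For $q\ge2$ no tractable likelihood is known, and two results describe the present state of the problem. Nourdin and Tran \cite{NT} showed that the moment estimator, computed from the continuous path, has an error of order $T^{-2(1-H)/q}$ with a Rosenblatt limit. This exponent is less than $\frac12$ and tends to zero as $q$ grows. For $q=2$, \v Coupek, K\v r\'\i\v z and Maslowski \cite{CKM} discovered that the drift can be estimated consistently on a bounded interval, and deduced that different drifts give singular laws. They use the fact \cite{TV} that the normalized quadratic variation on $n$ points approximates the noise. Its error is of order $n^{1/2-H}$ if $H<\frac34$, and their bound deteriorates to $n^{H-1}$ if $H>\frac34$. For $q\ge3$ the quadratic variation converges to a Rosenblatt variable instead of $Z$ \cite{CTV}. It then gives information on $H$, $q$ and the noise intensity \cite{CK}, but it does not separate $Z$ from the drift. To our knowledge, no lower bound for the estimation error was known for any $q\ge2$.

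We find the optimal rate for all $q\ge2$ and $H\in(\frac12,1)$. If $X_\Delta,X_{2\Delta},\dots,X_{n\Delta}$ are observed and $\Theta\subset(0,\infty)$ is a compact interval, then
\begin{equation}\label{rate}
\inf_{\widehat\theta}\ \sup_{\theta\in\Theta}\ \E_\theta(\widehat\theta-\theta)^2\asymp\frac{\Delta^{2H-1}}{T},\qquad 0<\Delta\le1\le T=n\Delta
\end{equation}
(Theorem \ref{T.minimax}). For a fixed step the rate is $\sqrt T$, however strong the memory. For a fixed horizon it is $n^{H-1/2}$. In general it is the rate that one would have if the increments of $Z$ were independent.

The result rests on a way of removing the noise. We construct a smooth function $g$ of finitely many variables such that, for $\Delta=1/n$,
\[
Z_t\approx\Delta^H\sum_{k\le nt}g\big(\Delta^{-H}\nabla^2_kZ,\dots,\Delta^{-H}\nabla^2_{k+m-1}Z\big),
\]
where $\nabla_k^2$ is the second difference at $k\Delta$. The error is asymptotically $\Delta^{H-1/2}$ times an independent Brownian motion (Theorem \ref{T.filter}). Second differences hardly feel a drift, so the right-hand side can be computed from $X$. As a result, any absolutely continuous drift is recovered exactly from the continuous path (Corollary \ref{C.sing}). Least squares applied to the filtered path satisfies a central limit theorem, also for nonlinear equations (Theorem \ref{T.lse}). For a constant drift, these filters attain the exact asymptotic minimax constant (Theorem \ref{T.const}).

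The idea of reading the noise off small scale statistics comes from \cite{TV}, \cite{CTV} and \cite{CKM}. That a high Hermite rank gives short memory goes back to \cite{BM}, and our way of measuring the rank is analogous to the power rank of \cite{HH}. The new step is to cancel all the long memory components, using products of statistics placed far apart. The lower bound uses Gaussian integration by parts, in the spirit of \cite{Gob}, after splitting independent local variables off the noise. As in \cite{HN} and \cite{NT}, the parameters $q$, $H$ and $\sigma$ are known. We do not identify the sharp constant in (\ref{rate}).

\section{Preliminaries}

This section introduces the Hermite noise and a criterion for a functional of it to have short memory. We refer to \cite{Nu} for Gaussian analysis. Fix $q\ge2$ and $H\in(\frac12,1)$, and put
\[
D=\frac{2(1-H)}q,\qquad \alpha=\frac{1+D}2 .
\]
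Constants $C,c>0$ may depend on fixed data such as $q$, $H$, $\Theta$, the filter and the order $p$ of a moment. They never depend on $n$, $\Delta$, $T$ or $\theta\in\Theta$.

Let $W$ be a two-sided Brownian motion, regarded as an isonormal process on $\HH=L^2(\R)$. Let $I_r$ be its multiple integrals and $\F_t$ the $\sigma$-field of its increments before $t$. The time shifts $S^t$ act on random variables and form a mixing flow. We often use the hypercontractive bound $\|I_r(f)\|_p\le(p-1)^{r/2}\|I_r(f)\|_2$, $p\ge2$.

Let $\kappa_t(u)=c_D(t-u)_+^{-\alpha}$, normalized by $\int\kappa_s\kappa_t\,du=|t-s|^{-D}$. For a bounded, exponentially decaying $\varphi$, set $\xi_0(\varphi)=\int\varphi$ and
\[
\xi_r(\varphi)=I_r\Big(\int\varphi(t)\kappa_t^{\otimes r}dt\Big),\qquad1\le r\le q .
\]
Then $\E[\xi_r(\varphi)\xi_r(\psi)]=r!\iint\varphi(s)\psi(t)|t-s|^{-rD}dsdt$. The noise $\xi_r$ is the $r$th Wick power of the Gaussian noise $\xi_1$, that is, the $L^2$ limit of the Wick powers of its mollifications. The \emph{Hermite process} is $Z_t=\xi_q(\1_{[0,t]})$; the usual normalizing constant is absorbed in $\sigma$. It is $H$-self-similar, has stationary increments, and is H\"older continuous of every order less than $H$. Moreover $\int\varphi\,dZ=\xi_q(\varphi)$.

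Write $\kappa_\varphi=\int\varphi(t)\kappa_tdt$. If $h\in H^1(\R)$ has compact support, a suitable multiple $u_h$ of its left-sided fractional derivative of order $1-\alpha$ satisfies
\begin{equation}\label{uh}
\langle u_h,\kappa_\varphi\rangle=\int\varphi h,\qquad \|u_h\|^2=C\int|\widehat h(\lambda)|^2|\lambda|^{1-D}d\lambda\le C\|h\|_{H^1}^2,
\end{equation}
and $u_h$ vanishes to the left of the support of $h$. For a compact interval $J$ of length $\ell$, let $\HH_J$ be the closure of $\{\kappa_\varphi:\varphi\in C_c^\infty(J)\}$, and let $\G_J$ be the $\sigma$-field generated by $W(\HH_J)$. The variable $\xi_r(\varphi)$ is $\G_J$-measurable if $\varphi$ is supported in $J$. By extension and scaling, (\ref{uh}) gives
\begin{equation}\label{dual}
\Big|\int\varphi h\Big|\le C\ell^{D/2}\big(\sup_J|h|+\ell\sup_J|h'|\big)\|\kappa_\varphi\|,\qquad\varphi\in C_c^\infty(J),\ h\in C^1(J).
\end{equation}
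In particular there is $e_J\in\HH_J$ with $\langle e_J,\kappa_\varphi\rangle=\int\varphi$ for such $\varphi$, and $\|e_J\|\le C\ell^{D/2}$.

For $F=\sum_jI_j(f_j)\in L^2(\G_J)$ we define the \emph{responses}
\[
R_j(F)=\langle f_j,e_J^{\otimes j}\rangle,\qquad\text{so that}\quad R_0(F)=\E F,\quad|R_j(F)|\le C_j\ell^{jD/2}\|F\|_2 .
\]
They do not depend on $J$, because $e_J$ is the projection of $e_{J'}$ when $J\subset J'$. They are invariant under $S^t$, and a rescaling of time multiplies each of them by a positive constant. The series $\sum_jR_j(F)z^j$ is the mean of $F$ after $W$ is translated by $ze_J$, which adds the constant $z$ to $\xi_1$ on $J$. Thus, if $P$ is a polynomial in finitely many variables $\xi_q(\varphi)$,
\begin{equation}\label{shift}
\sum_jR_j(P)z^j=\E P^z,\quad\text{where $P^z$ is obtained from }\ \xi_q(\varphi)^z=\sum_{i=0}^q\binom qiz^i\xi_{q-i}(\varphi).
\end{equation}
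By mixing, for two such polynomials we have, coefficient by coefficient,
\begin{equation}\label{prod}
\lim_{L\to\infty}\E(P_1\,S^LP_2)^z=\E P_1^z\;\E P_2^z .
\end{equation}

We also need functionals with an exponentially small dependence on the remote past. Given an integer $m\ge1$ and $\omega>0$, define the norm
\[
[F]_p=\|F\|_p+\sup_{d\ge0}e^{\omega d}\inf\big\{\|F-G\|_p:\ G\text{ is }\G_{[-d,m]}\text{-measurable}\big\}.
\]
It satisfies $[FG]_p\le C[F]_{2p}[G]_{2p}$, and $[h(F)]_p\le|h(0)|+C\,\mathrm{Lip}(h)[F]_p$. If $[F]_2<\infty$, the responses of nearly optimal approximants $G_d$ converge exponentially fast as $d\to\infty$. Their limits define $R_j(F)$, and $|R_j(F)|\le C_j[F]_2$. By truncation, (\ref{shift}) and (\ref{prod}) remain valid when the functions $\varphi$ decay exponentially in the past.

Fix an integer $K\ge2/D$; note that $K>q$. We call $F$ \emph{neutral} if $R_j(F)=0$ for $0\le j\le K$. Put $\iota=1$ if $q$ is odd and $\iota=2$ if $q$ is even, and let $\K$ be the set of multiples of $\iota$ in $\{0,\dots,K\}$. When $q$ is even, functionals of $Z$ are even in $W$ and their odd responses vanish. So for a functional of $Z$ only the indices $j\in\K$ have to be checked. The following lemma is proved in the Appendix.

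\begin{lemma}\label{L.neutral}
Let $p\ge2$ and $[F]_p<\infty$, and put $\Sigma_N=\sum_{0\le k<N}S^kF$.
\begin{itemize}
\item[(i)] $\|N^{-1}\Sigma_N-\E F\|_p\le CN^{-D/8}[F]_p$.
\item[(ii)] If $F$ is neutral, then $\|\Sigma_N\|_p\le C\sqrt N\,[F]_p$.
\item[(iii)] If $F$ is neutral and $\G_{[0,m]}$-measurable, then $\tau^2=\lim N^{-1}\E\Sigma_N^2$ exists. The finite-dimensional distributions of $N^{-1/2}(W_{Nt},\Sigma_{Ns})$, $t\in\R$, $s\ge0$, converge to those of $(W_t,\tau B_s)$, where $B$ is a Brownian motion independent of $W$.
\end{itemize}
\end{lemma}

\section{Recovery of the drift on a bounded interval}

Put $\zeta_k=Z_k-Z_{k-1}$ and $V_k=\zeta_{k+1}-\zeta_k$. A function $g\in C_c^\infty(\R^m)$, with $m\ge1$ arbitrary, is called a \emph{filter} if
\begin{equation}\label{f}
f=\zeta_1-g(V_1,\dots,V_m)
\end{equation}
is neutral. We write $\tau(g)$ for the constant that Lemma \ref{L.neutral}(iii) attaches to $f$. Since $\E\zeta_1^z=z^q$, the next lemma shows that filters exist. Its conclusion is false for $q=1$.

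\begin{lemma}\label{L.exist}
Given real numbers $(a_j)_{j\in\K}$, there are $m$ and $g\in C_c^\infty(\R^m)$ such that $R_j(g(V_1,\dots,V_m))=a_j$ for all $j\in\K$.
\end{lemma}

\begin{proof}
We first find a polynomial $U$ in the $V_k$ with $R_\iota(U)\ne0$. Write $V_1=\xi_q(\varphi)$, where $\varphi=\1_{[1,2]}-\1_{[0,1]}$. By (\ref{shift}),
\begin{equation}\label{V2}
\E(V_1^2)^z=\sum_{i=0}^{q-1}\binom qi^2z^{2i}\,\E\,\xi_{q-i}(\varphi)^2,
\end{equation}
and every coefficient in this sum is positive. If $q$ is even, take $U=V_1^2$.

Let $q$ be odd. For $s>2$, let $\rho_s\in\HH_{[0,2]}$ represent the functional $\kappa_\psi\mapsto\int\psi(t)(s-t)^{-D}dt$. By (\ref{dual}), $s^D\rho_s\to e_{[0,2]}$ as $s\to\infty$. Hence, for $F=\sum I_j(f_j)\in L^2(\G_{[0,2]})$,
\[
\E[F\xi_r(\1_{[L-1,L]})]=r!\int_{L-1}^L\langle f_r,\rho_s^{\otimes r}\rangle ds=L^{-rD}\big(r!R_r(F)+o(1)\big).
\]
It follows that
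\begin{align*}
R_1(V_1^2\zeta_L)&=q\,\E[V_1^2\xi_{q-1}(\1_{[L-1,L]})]+2q\,\E[V_1\xi_{q-1}(\varphi)\zeta_L]\\
&=L^{-(q-1)D}\big(q!\,R_{q-1}(V_1^2)+o(1)\big).
\end{align*}
Since $q-1$ is even, $R_{q-1}(V_1^2)>0$ by (\ref{V2}). So this sequence is not constant in $L$, and $U=V_1^2V_L$ has $R_1(U)\neq0$ for some $L$.

Now let $\mathcal B$ be the set of the polynomials $\E P^z$, taken modulo $z^{K+1}$, as $P$ ranges over the polynomials in the $V_k$. It is a finite-dimensional vector space, hence closed, and so (\ref{prod}) shows that it is an algebra. It contains $1$ and an element of the form $z^\iota+O(z^{2\iota})$. Therefore it contains $z^j$ for all $j\in\K$.

Choose finitely many polynomials whose response vectors form a basis of $\R^\K$, and multiply them by a smooth cutoff. The responses are continuous on $L^2(\G_{[0,m+1]})$, so we still have a basis if the cutoff equals one on a large enough ball.
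\end{proof}

Fix a filter $g$. For a function $x$ on $[0,1]$ put
\begin{gather*}
V_k^n(x)=n^H\big(x_{(k+1)/n}-2x_{k/n}+x_{(k-1)/n}\big),\\
\Psi^n_t(x)=n^{-H}\sum_{1\le k\le nt\wedge(n-m)}g\big(V^n_k(x),\dots,V^n_{k+m-1}(x)\big).
\end{gather*}
Let $B^n$ be the linear interpolation of the values $n^{H-1/2}(Z_t-\Psi^n_t(Z))$ at the points $t=k/n$.

\begin{theorem}\label{T.filter}
\begin{itemize}
\item[(i)] Almost surely, for every absolutely continuous function $A$ on $[0,1]$, $\Psi^n(Z+A)\to Z$ uniformly on $[0,1]$.
\item[(ii)] For every $\beta<\frac12$, $(W,B^n)$ converges in law to $(W,\tau(g)B)$, with the second component in $C^\beta[0,1]$. Here $B$ is a Brownian motion independent of $W$.
\end{itemize}
\end{theorem}

We shall see in Theorem \ref{T.const} that $\tau(g)>0$.

\begin{proof}
By scaling, the pair $(W,(B^n_{k/n})_k)$ has the law of
\[
\Big(n^{-1/2}W_{n\,\cdot},\ \Big(n^{-1/2}\sum_{0\le i<k}S^if\Big)_k\Big),
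\]
with $f$ as in (\ref{f}), except that the last $m$ values of $g$ are omitted. This omission has an effect of at most $Cn^{-1/2}$. Lemma \ref{L.neutral}(ii) gives, for all $p\ge2$,
\begin{equation}\label{mom}
\|B^n_t-B^n_s\|_p\le C|t-s|^{1/2}.
\end{equation}
Kolmogorov's criterion and Lemma \ref{L.neutral}(iii) now give (ii).

By (\ref{mom}), $\|\max_k|Z_{k/n}-\Psi^n_{k/n}(Z)|\,\|_p\le Cn^{1/p+1/2-H}$. Taking $p$ large, the Borel-Cantelli lemma gives (i) for $A=0$. For general $A$, the Lipschitz property of $g$ shows that the total variation of $\Psi^n(Z+A)-\Psi^n(Z)$ is at most
\begin{equation}\label{lip}
Cn^{-H}\sum_k|V^n_k(A)|\le C\int_0^{1-1/n}|A'(t+1/n)-A'(t)|\,dt .
\end{equation}
This tends to zero, because translation is continuous in $L^1$.
\end{proof}

The exceptional set in (i) does not depend on $A$, so $A$ may depend on the noise in an arbitrary way.

\begin{corollary}\label{C.sing}
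Let $X_t=x_0+\int_0^tb(s,X)ds+\sigma Z_t$ on $[0,1]$, where $\sigma>0$ and $b$ is a measurable functional with $b(\cdot,X)\in L^1$ almost surely. Then, almost surely,
\begin{equation}\label{exact}
\int_0^tb(s,X)\,ds=X_t-x_0-\sigma\lim_{n\to\infty}\Psi^n_t(X/\sigma),\qquad0\le t\le1.
\end{equation}
If $\widetilde X$ solves the same equation with drift $\widetilde b$, and $\int_0^1|b-\widetilde b|(s,X)\,ds>0$ almost surely, then the laws of $X$ and $\widetilde X$ are mutually singular.
\end{corollary}

\begin{proof}
Formula (\ref{exact}) follows from Theorem \ref{T.filter}(i). The law of $\widetilde X$ is carried by the Borel set of paths that satisfy (\ref{exact}) with $\widetilde b$. On a path that satisfies it with both drifts, these drifts agree for almost every $s$. Hence $X$ almost surely avoids this set.
\end{proof}

By self-similarity, $[0,1]$ can be replaced by any interval.

We turn to the least squares estimator. Let $b:\R\to\R^r$ be Lipschitz, let $\theta\in\R^r$, and suppose that
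\[
X_t=x_0+\int_0^t\langle\theta,b(X_s)\rangle ds+\sigma Z_t,\qquad0\le t\le1.
\]
Put $\widehat A_t=X_t-x_0-\sigma\Psi^n_t(X/\sigma)$ and $b_k=b(X_{(k-1)/n})$. When $\Gamma_n=\frac1n\sum_{k=1}^nb_kb_k^\top$ is invertible, define
\[
\widehat\theta_n=\Gamma_n^{-1}\sum_{k=1}^nb_k\big(\widehat A_{k/n}-\widehat A_{(k-1)/n}\big).
\]
Unlike the estimator of \cite{HN}, it involves no divergence integral and is a function of the discrete data.

\begin{theorem}\label{T.lse}
Assume that $\Gamma=\int_0^1b(X_t)b(X_t)^\top dt$ is almost surely invertible. Then
\[
n^{H-1/2}(\widehat\theta_n-\theta)\overset{\mathcal L}{\longrightarrow}\sigma\tau(g)\,\Gamma^{-1/2}\mathcal N
\]
jointly with $X$, where $\mathcal N$ is a standard Gaussian vector independent of $X$.
\end{theorem}

\begin{proof}
Choose $\beta<\frac12<\gamma<H$ with $\beta+\gamma>1$. The path $b(X)$ is $\gamma$-H\"older. So, almost surely, both (\ref{lip}) and the total error made by freezing the drift on the cells of the grid are $O(n^{-\gamma})$. Therefore
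\[
n^{H-1/2}\Gamma_n(\widehat\theta_n-\theta)=\sigma\sum_{k=1}^nb_k\big(B^n_{k/n}-B^n_{(k-1)/n}\big)+o(1).
\]
The sum differs from $\int_0^1b(X)dB^n$ by $O(n^{1-\beta-\gamma})\|B^n\|_{C^\beta}$, and $\Gamma_n\to\Gamma$. Since $W$ does not depend on $n$, the convergence in Theorem \ref{T.filter}(ii) holds jointly with any measurable function of $W$, in particular with $X$. Young's integral is continuous on $C^\gamma\times C^\beta$, so the limit is $\sigma\tau(g)\Gamma^{-1}\int_0^1b(X)dB$. Given $X$, this integral is Gaussian with covariance $\Gamma$.
\end{proof}

\section{The minimax rate for the Ornstein-Uhlenbeck process}

Let $X$ solve (\ref{ou}) and let $\Theta=[\theta_1,\theta_2]$, with $0<\theta_1<\theta_2$. We may take $\sigma=1$. The next theorem is our main result.

\begin{theorem}\label{T.minimax}
There are $c,C>0$, depending only on $q$, $H$ and $\Theta$, such that for all $n$ and $\Delta$ with $0<\Delta\le1\le T=n\Delta$,
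\[
c\,\frac{\Delta^{2H-1}}T\le\inf_{\widehat\theta}\sup_{\theta\in\Theta}\E_\theta(\widehat\theta-\theta)^2\le C\,\frac{\Delta^{2H-1}}T.
\]
The infimum is over all measurable functions of $X_\Delta,\dots,X_{n\Delta}$.
\end{theorem}

The proof uses two lemmas, one for each bound. Let
\[
Y_t=\int_{-\infty}^te^{-\theta(t-s)}dZ_s=X_t+e^{-\theta t}Y_0
\]
be the stationary solution, and take $\omega=\theta_1/2$ in the norms $[\,\cdot\,]_p$. Truncating the integral at $-d$ shows that $\theta\mapsto Y_t$ is smooth for these norms, uniformly in $t\in[0,m]$.

\begin{lemma}\label{L.Q}
There are an integer $m$, a vector $Q$ of polynomials in $(Y_0,\dots,Y_m)$ whose coefficients do not depend on $\theta$, and smooth vector-valued functions $\lambda$ and $\lambda_j$, $j\in\K$, on $\Theta$ with the following properties. For all $\theta\in\Theta$ and $i,j\in\K$,
\[
\langle\lambda(\theta),Q\rangle\text{ is neutral},\qquad\langle\lambda(\theta),\partial_\theta\E_\theta Q\rangle=1,\qquad R_i(\langle\lambda_j(\theta),Q\rangle)=\delta_{ij}.
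\]
\end{lemma}

\begin{proof}
Fix $\theta$. To a polynomial $P$ in the variables $Y_k$, $k\ge0$, associate
\[
\Lambda(P)=y\,\partial_\theta\E_\theta P+\sum_{j\in\K}R_j(P)z^j,
\]
where the symbols $y,z$ satisfy $y^2=yz=z^{K+1}=0$. By mixing,
\[
\partial_\theta\E[P_1S^LP_2]\to\E P_1\,\partial_\theta\E P_2+\E P_2\,\partial_\theta\E P_1 .
\]
With (\ref{prod}), this shows that the range of $\Lambda$ is an algebra, as in Lemma \ref{L.exist}. We claim that it is the full span of $y$ and the $z^j$, $j\in\K$. It is enough to find two polynomials for which the vectors $(\partial_\theta\E P,R_\iota(P))$ are linearly independent. Indeed, the range then contains $y+O(z^{2\iota})$ and $z^\iota+O(z^{2\iota})$, and these generate everything.

Put $Y^{(r)}_t=\xi_r(e^{-\theta(t-\cdot)}\1_{(-\infty,t]})$ and
\[
\gamma_r(k)=\E[Y_0^{(r)}Y_k^{(r)}]=r!\int_0^\infty\!\!\int_0^\infty e^{-\theta(u+v)}|k+u-v|^{-rD}dudv .
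\]
Then $\gamma_q(0)=C\theta^{-2H}$ has a nonzero derivative.

If $q$ is odd, take $Y_0^2$ and $Y_0^3$. We have $R_1(Y_0^2)=0$ and $R_1(Y_0^3)=3q\E[Y_0^2Y_0^{(q-1)}]$. The last expectation is positive: the kernels are nonnegative, and by the product formula $Y_0^2$ has a component of the even order $q-1$.

If $q$ is even, the vector attached to $Y_0Y_k$ is $(\partial_\theta\gamma_q(k),q^2\gamma_{q-1}(k))$. The ratio of its entries is nonzero for $k=0$ and is $O(k^{-D})$ as $k\to\infty$. So $Y_0^2$ and $Y_0Y_k$ work for large $k$. The claim follows.

The matrix of $\Lambda$ on a finite family of polynomials is smooth in $\theta$, and surjectivity is an open condition. By compactness, one finite family $Q$ gives a surjective matrix $\mathsf A(\theta)$ for all $\theta\in\Theta$. The columns of $\mathsf A^\top(\mathsf A\mathsf A^\top)^{-1}$ are the required functions.
\end{proof}

\begin{lemma}\label{L.TV}
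For $\theta,\theta'\in\Theta$, the total variation distance between the corresponding laws of $(X_{k\Delta})_{k\le n}$ is at most $C\sqrt n\,\Delta^{1-H}|\theta-\theta'|$. For $a,a'\in\R$, the distance between the laws of $(\zeta_k+a)_{k\le n}$ and $(\zeta_k+a')_{k\le n}$ is at most $C\sqrt n\,|a-a'|$.
\end{lemma}

\begin{proof}
Put $a=\theta\Delta\in(0,\theta_2]$. By scaling, $(\Delta^{-H}X_{k\Delta})_k$ has the law of the sequence
\[
x_0=0,\qquad x_k=e^{-a}x_{k-1}+G_k,\qquad G_k=\xi_q\big(e^{-a(k-\cdot)}\1_{[k-1,k]}\big),
\]
and $\|x_k\|_p\le C\Delta^{-H}$. Apply Lemma \ref{A.split} with $\nu=8q$. Given $\mathcal A$, the variable $G_k$ is a polynomial in $\eta_k=(\eta_{k,i})_{i\le\nu}$ alone. Write $\nabla_k$ for the gradient in $\eta_k$. The $i$th component of $\nabla_kG_k$ is a polynomial of degree $q-1$ in $\eta_{k,i}$, with leading coefficient at least $c$. By conditional independence and (\ref{ball}),
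\[
P(|\nabla_kG_k|\le u)\le Cu^{8q/(q-1)},\qquad\text{so}\qquad\E|\nabla_kG_k|^{-8}\le C.
\]
Put $b_k=-e^{-a}x_{k-1}+\partial_aG_k$ and, for $\epsilon>0$,
\[
v_k=\frac{b_k\nabla_kG_k}{|\nabla_kG_k|^2+\epsilon},\qquad\delta_k=\langle\eta_k,v_k\rangle-\mathrm{div}_k\,v_k .
\]
By Gaussian integration by parts, the $\delta_k$ are martingale differences for the filtration $\mathcal A\vee\sigma(\eta_j,j\le k)$. Also
\[
|\delta_k|\le C\,\frac{|\eta_k||b_k|+|\nabla_kb_k|}{|\nabla_kG_k|}+C\,\frac{|b_k||\nabla_k^2G_k|}{|\nabla_kG_k|^2}.
\]
H\"older's inequality gives $\|\delta_k\|_2\le C\Delta^{-H}$, uniformly in $\epsilon$.

Let $\Phi\in C_b^1(\R^n)$ and $\Phi_k=\sum_{j\ge k}e^{-a(j-k)}\partial_j\Phi(x)$. The chain rule gives $\partial_a\Phi(x)=\sum_k\Phi_kb_k$ and $\nabla_k\Phi(x)=\Phi_k\nabla_kG_k$. Hence
\[
\partial_a\E\Phi(x)=\lim_{\epsilon\to0}\sum_k\E\langle\nabla_k\Phi(x),v_k\rangle=\lim_{\epsilon\to0}\E\Big[\Phi(x)\sum_k\delta_k\Big].
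\]
Its absolute value is at most $C\sqrt n\,\Delta^{-H}\|\Phi\|_\infty$. Integrating in $a$ proves the first assertion. For the second, repeat the argument with $x_k=a+G_k$, $G_k=\zeta_k$, $b_k=1$ and $\Phi_k=\partial_k\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.minimax}]

\step{Step 1: The lower bound}
Take $\theta,\theta'\in\Theta$ at distance $c\,\Delta^{H-1}n^{-1/2}=c\,\Delta^{H-1/2}T^{-1/2}\le c$. If $c$ is small, the two laws are at distance at most $\frac12$ by Lemma \ref{L.TV}. By Le Cam's two-point inequality \cite[Chapter 2]{Ts}, every estimator has quadratic risk at least $(\theta-\theta')^2/16$ at one of the two points.

\step{Step 2: Choice of the time unit}
Let $M=\lceil1/(20q\Delta)\rceil$ and $N=\lfloor n/M\rfloor$. Then $M\Delta\in[1/(20q),1]$, $M\asymp1/\Delta$ and $N\asymp T$. Moreover $N\ge10q$ if $M\ge2$. Take $M\Delta$ as the unit of time. By self-similarity, this only replaces $\Theta$ by a larger fixed interval, which we still call $\Theta$. We now observe $X$ on $[0,N]$ with step $1/M$, and we need an estimator with
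\begin{equation}\label{goal}
\|\widehat\theta-\theta\|_2\le C\varepsilon N^{-1/2},\qquad\varepsilon=M^{1/2-H}.
\end{equation}
We denote by $\pi$ the projection of $\R$ onto $\Theta$.

\step{Step 3: Observations at integer times}
Take $Q$ from Lemma \ref{L.Q}, and put
\[
\mu(\theta)=\E_\theta Q,\qquad\overline Q=\frac1N\sum_{0\le j\le N-m}Q(X_j,\dots,X_{j+m}).
\]
Since $X_t-Y_t=-e^{-\theta t}Y_0$, we have
\begin{equation}\label{QY}
\Big\|N\overline Q-\sum_{0\le j<N}S^jQ\Big\|_p\le C.
\end{equation}
By Lemma \ref{L.neutral}, for every $p$,
\[
\|\overline Q-\mu(\theta)\|_p\le CN^{-D/8},\qquad\|\langle\lambda(\theta),\overline Q\rangle\|_p\le CN^{-1/2}.
\]
In the same way, $N^{-1}\sum_{j=1}^NX_j^2$ approximates $\E Y_0^2=C\theta^{-2H}$. Inverting this relation gives an estimator $\theta^{(0)}\in\Theta$ with error $O(N^{-D/8})$ in every $L^p$. Define
\[
\theta^{(i+1)}=\pi\big(\theta^{(i)}+\langle\lambda(\theta^{(i)}),\overline Q\rangle\big).
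\]
For $t\in\Theta$ we have $\langle\lambda(t),\mu(t)\rangle=0$ and $\langle\lambda(t),\mu'(t)\rangle=1$. Therefore
\[
t+\langle\lambda(t),\overline Q\rangle-\theta=O\big((t-\theta)^2\big)+\langle\lambda(t)-\lambda(\theta),\overline Q-\mu(\theta)\rangle+\langle\lambda(\theta),\overline Q\rangle .
\]
So an error $O(N^{-s})$ in every $L^p$, with $s\ge D/8$, becomes $O(N^{-\min(1/2,\,s+D/8)})$ after one iteration. After $\lceil4/D\rceil$ iterations we have an estimator $\theta^\circ\in\Theta$ such that
\begin{equation}\label{pilot}
\|\theta^\circ-\theta\|_p\le CN^{-1/2}\qquad\text{for all }p.
\end{equation}
This proves (\ref{goal}) when $M=1$. From now on $M\ge2$.

\step{Step 4: Filtering on each unit interval}
For a path $x$ on $[0,1]$ put
\[
\overline x=\frac1M\sum_{k=1}^Mx_{k/M},\qquad\widehat A(x)=x_1-x_0-\Psi^M_1(x),\qquad\mathcal E(x)=\widehat A(x)+\theta\overline x .
\]
Let $\overline X_j$, $\widehat A_j$ and $\mathcal E_j$ be the values of these quantities on the path $X_{j+\cdot}$. The first two are observed. For the stationary solution, the equation gives
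\begin{equation}\label{E}
\mathcal E(Y)=\big(Z_1-\Psi^M_1(Z)\big)+\big(\Psi_1^M(Z)-\Psi_1^M(Y)\big)+\theta\Big(\overline Y-\int_0^1Y_tdt\Big).
\end{equation}
Call a family $F(\theta)$ of \emph{size} $s$ if, for every $p$,
\[
[F(\theta)]_p\le Cs\qquad\text{and}\qquad[F(\theta)-F(\theta')]_p\le Cs|\theta-\theta'| .
\]
The first term of (\ref{E}) is $\G_{[0,1]}$-measurable and does not depend on $\theta$. By (\ref{mom}) it has size $\varepsilon$. For $0\le s<t\le1$, the increment $Y_t-Y_s=Z_t-Z_s-\theta\int_s^tY_udu$ has size $(t-s)^H$. So the third term has size $M^{-H}$, and
\[
w_k=V^M_k(Y)-V^M_k(Z)=-\theta M^H\int_{(k-1)/M}^{k/M}(Y_{t+1/M}-Y_t)\,dt
\]
has size $1/M$. Use the identity
\[
g(V+w)-g(V+w')=\int_0^1\langle\nabla g(V+w'+s(w-w')),w-w'\rangle\,ds,
\]
in which $\nabla g$ is bounded and Lipschitz. It shows that the second term of (\ref{E}) has size $M^{-H}\cdot M\cdot M^{-1}=M^{-H}$. Thus $\mathcal E(Y)$ has size $\varepsilon$, and so has
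\[
F(\theta)=\overline Y\,\mathcal E(Y).
\]
The decomposition (\ref{E}) also holds for $X_{j+\cdot}$ and $Y_{j+\cdot}$, with the same first term. These two paths differ by the smooth function $e^{-\theta(j+\cdot)}Y_0$, so $|\mathcal E_j-S^j\mathcal E(Y)|\le CM^{-1}e^{-\theta j}|Y_0|$. Consequently
\begin{equation}\label{FY}
\|\overline X_j\mathcal E_j-S^jF(\theta)\|_p\le C\varepsilon e^{-\theta j}.
\end{equation}

\step{Step 5: Removing the long memory of the score}
Define the deterministic function
\[
\beta(\theta)=\sum_{j\in\K}R_j(F(\theta))\,\lambda_j(\theta).
\]
Both $\beta$ and its Lipschitz constant are bounded by $C\varepsilon$. By construction, $F(\theta)-\langle\beta(\theta),Q\rangle$ is neutral, and its norms $[\,\cdot\,]_p$ are at most $C\varepsilon$. Our estimator is
\[
\widehat\theta=\pi\left(\frac{-\sum_{j<N}\overline X_j\widehat A_j+N\langle\beta(\theta^\circ),\overline Q\rangle}{\sum_{j<N}\overline X_j^{\,2}}\right).
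\]
Since $\widehat A_j=-\theta\overline X_j+\mathcal E_j$,
\[
|\widehat\theta-\theta|\sum_{j<N}\overline X_j^{\,2}\le\Big|\sum_{j<N}\overline X_j\mathcal E_j-N\langle\beta(\theta),\overline Q\rangle\Big|+N\,|\beta(\theta^\circ)-\beta(\theta)|\,|\overline Q| .
\]
The first term on the right has $L^4$ norm at most $C\varepsilon\sqrt N$, by (\ref{QY}), (\ref{FY}) and Lemma \ref{L.neutral}(ii). The second satisfies the same bound, by (\ref{pilot}). Finally, $\|(\sum_{j<N}\overline X_j^{\,2})^{-1}\|_4\le C/N$ by Lemma \ref{A.neg}. H\"older's inequality gives (\ref{goal}).
\end{proof}

\section{The optimal constant for a constant drift}

Let $X_t=\mu t+Z_t$ be observed at the times $k/n$, $1\le k\le n$, and put
\[
r_n=\inf_{\widehat\mu}\sup_{\mu\in\R}\E_\mu(\widehat\mu-\mu)^2 .
\]
The estimator $X_1-\Psi^n_1(X)$ has error $Z_1-\Psi_1^n(Z)$. Its risk is $(\tau(g)^2+o(1))n^{1-2H}$ for every $\mu$. The next theorem shows that no other method has a better constant than the best filters.

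\begin{theorem}\label{T.const}
We have $\displaystyle\lim_{n\to\infty}n^{2H-1}r_n=\inf_g\tau(g)^2>0$, where the infimum is over all filters.
\end{theorem}

\begin{proof}
We have just seen that the upper limit is at most $\inf_g\tau(g)^2$. The normalized increments of $X$ have the law of $(\zeta_k+n^{H-1}\mu)_{k\le n}$. So the lower limit is positive, by Lemma \ref{L.TV} and the two-point inequality. It remains to show that the lower limit is at least $\inf_g\tau(g)^2$.

Put $\zeta^n=n^HZ_{1/n}$ and $V^n=(V^n_k(Z))_{k<n}$. For a real location parameter and quadratic loss, the best translation equivariant estimator is minimax if its risk is finite \cite{GS}. Hence
\[
n^{2H-1}r_n=\E P_n^2,\qquad P_n=\sqrt n\,\big(\zeta^n-\E[\zeta^n\mid V^n]\big).
\]
The sequence $P_n$ is bounded in $L^2$, and $P_n$ is orthogonal to all functions of $V^n$. By Theorem \ref{T.filter}(i), every square integrable functional of $(Z_t)_{t\le1}$ is an $L^2$ limit of variables $h_n(V^n)$ with $h_n\in C_c^\infty$. Therefore $P_n\to0$ weakly in $L^2$. In particular $R_j(P_n)\to0$ for every $j$.

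By Lemma \ref{L.exist} and scaling, there are functionals $G_i$ of $(Z_t)_{t\le1}$ with $R_j(G_i)=\delta_{ij}$ for $i,j\in\K$. Approximate them, and also $\E[\zeta^n\mid V^n]$, by $C_c^\infty$ functions of $V^n$. The response matrix of the approximants of the $G_i$ tends to the identity. We can thus cancel the responses of $P_n$ by a correction that tends to zero in $L^2$. This produces $g_n\in C_c^\infty(\R^{n-1})$ such that
\[
F_n=\sqrt n\,(\zeta^n-g_n(V^n))\ \text{ is neutral},\qquad\|F_n-P_n\|_2\to0 .
\]
By scaling, $g_n$ is a filter.

Fix $\epsilon>0$ and let $L=\lceil(1+\epsilon)n\rceil$. Split the sum that defines $\tau(g_n)$ into residue classes modulo $L$. The triangle inequality and scaling give
\[
\tau(g_n)^2\le\frac Ln\sum_{i\in\mathbb Z}\E\big[F_n\,S^{iL/n}F_n\big].
\]
For $i\ge1$, the terms of index $\pm i$ are at most $\|F_n\|_2\,\|\E[S^{i(1+\epsilon)-1}F_n\mid\F_0]\|_2$ in absolute value. This tends to zero as $n\to\infty$ by Lemma \ref{A.compact}, because $F_n\to0$ weakly. It is also bounded by $Ci^{-1-D/2}$, uniformly in $n$, by Lemma \ref{A.key}. By dominated convergence,
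\[
\inf_g\tau(g)^2\le(1+\epsilon)\liminf_{n\to\infty}\E P_n^2 .
\]
Let $\epsilon\to0$.
\end{proof}

\section{Appendix}

We collect here the estimates on the noise that were used above. Let $\Pi$ be multiplication by $\1_{(-\infty,0]}$ in $\HH$, so that $\E[I_j(f)\mid\F_0]=I_j(\Pi^{\otimes j}f)$. The $\HH$-valued function $v(t)=\Pi\kappa_t$ is smooth on $t>0$, with
\[
\|v(t)\|=Ct^{-D/2},\qquad\|v'(t)\|=Ct^{-1-D/2}.
\]

\begin{lemma}\label{A.key}
Let $p\ge2$. There is $C$ such that, for $F\in L^2(\G_{[0,\ell]})$ and $k\ge C\ell$,
\[
\big\|\E[S^kF\mid\F_0]-\E F\big\|_p\le C\sum_{j=1}^Kk^{-jD/2}|R_j(F)|+C(\ell/k)^{1+D/2}\|F\|_2 .
\]
\end{lemma}

\begin{proof}
Let $J=[k,k+\ell]$ and $S^kF=\sum I_j(f_j)$. On $\HH_J$, compare $\Pi$ with the rank one operator $\Pi_0f=\langle e_J,f\rangle v(k)$. We have
\[
(\Pi-\Pi_0)\kappa_\varphi=\int\varphi(t)(v(t)-v(k))\,dt .
\]
Apply (\ref{dual}) to $h(t)=\langle v(t)-v(k),u\rangle$, for unit vectors $u$. With $\rho=C(\ell/k)^{D/2}$, this gives the operator bounds $\|\Pi_0\|,\|\Pi\|\le\rho$ and $\|\Pi-\Pi_0\|\le\rho\ell/k$ on $\HH_J$. Hence
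\[
\|\Pi^{\otimes j}-\Pi_0^{\otimes j}\|\le j\rho^j\ell/k,\qquad\text{while}\qquad\Pi_0^{\otimes j}f_j=R_j(F)\,v(k)^{\otimes j}.
\]
We use these relations and hypercontractivity for $1\le j\le K$. If $\rho\sqrt{p-1}\le\frac12$, the terms with $j>K$ have total $L^p$ norm at most $C\rho^{K+1}\|F\|_2$. Since $(K+1)D/2\ge1+D/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.neutral}]
Apply Lemma \ref{A.key} to an approximant of $F$ on $[-d,m]$, with $d=\lceil2\omega^{-1}\log k\rceil$. The approximation changes $F$ and its responses by at most $Ck^{-2}(\log k)^C[F]_p$. Using the trivial bound for small $k$, we get for all $k\ge1$
\begin{equation}\label{decay}
\big\|\E[S^kF\mid\F_0]-\E F\big\|_p\le C\sum_{j=1}^Kk^{-jD/2}|R_j(F)|+Ck^{-1-D/4}[F]_p .
\end{equation}

(i) The variable $F$ is $\F_m$-measurable. So $\sum_{k<N}(S^kF-\E[S^kF\mid\F_{k-L}])$ is a sum of $L+m$ martingales, each with increments of $L^p$ norm at most $2\|F\|_p$. Burkholder's inequality and (\ref{decay}) give
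\[
\|\Sigma_N-N\E F\|_p\le C\big(L\sqrt N+NL^{-D/2}\big)[F]_p .
\]
Take $L=\lceil N^{1/4}\rceil$.

(ii) We use Gordin's decomposition \cite{Gor}. Put $F'=S^{-m}F$. By (\ref{decay}), the series $U=\sum_{k\ge1}\E[S^kF'\mid\F_0]$ converges in $L^p$, and $\|U\|_p\le C[F]_p$. The variable $M=F'+U-S^{-1}U$ is $\F_0$-measurable, and $\E[M\mid\F_{-1}]=0$. Thus $\Sigma_N$ differs from the martingale $\sum_{k<N}S^{k+m}M$ by at most $2\|U\|_p$ in $L^p$. Burkholder's inequality gives (ii).

(iii) We have $\tau^2=\E M^2$. The invariance principle applies to the stationary ergodic martingale differences $(S^kM,W_k-W_{k-1})$, $k\in\mathbb Z$. It gives a two-dimensional Brownian limit, whose components have covariance
\[
\lim_{N\to\infty}\frac1N\sum_{k<N}\E[S^kF\,(W_N-W_0)]=\lim_{N\to\infty}\frac1N\sum_{k<N}\langle f_1,\1_{[-k,N-k]}\rangle,
\]
where $f_1\in\HH_{[0,m]}$ is the first kernel of $F$. For $1\le k\le N-m$ and $\varphi\in C_c^\infty([0,m])$,
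\[
\langle\kappa_\varphi,\1_{[-k,N-k]}\rangle=C\int\varphi(t)(t+k)^{1-\alpha}dt .
\]
Apply (\ref{dual}) to $h(t)=(t+k)^{1-\alpha}-k^{1-\alpha}$, and use $R_1(F)=0$. The $k$th term of the last sum is then $O(k^{-\alpha})$, so the covariance is zero.
\end{proof}

\begin{lemma}\label{A.compact}
For $s>0$, the map $F\mapsto\E[S^sF\mid\F_0]$ is a compact operator on $L^2(\G_{[0,1]})$.
\end{lemma}

\begin{proof}
Let $J=[s,s+1]$. Up to the shift, the operator is the direct sum of the tensor powers of $\Pi|_{\HH_J}$. So it is enough to prove that $\Pi|_{\HH_J}$ is compact and has norm less than one.

The function $v$ is a limit in $C^1(J;\HH)$ of functions with values in finite-dimensional subspaces. By (\ref{dual}), $\Pi|_{\HH_J}$ is a norm limit of operators of finite rank, hence compact. If its norm were one, some nonzero $f\in\HH_J$ would be supported in $(-\infty,0]$. Given $\psi\in C_c^\infty(J)$, choose $h\in C_c^\infty((0,\infty))$ equal to $\psi*|\cdot|^{-D}$ on $J$. By (\ref{uh}), $\kappa_\psi$ and $u_h$ have the same inner products with $\HH_J$. Since $u_h$ is supported in $(0,\infty)$, we get $\langle\kappa_\psi,f\rangle=0$. Hence $f=0$, a contradiction.
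\end{proof}

\begin{lemma}\label{A.split}
Let $\nu\ge1$. There are nonzero, nonnegative functions $h_1,\dots,h_\nu\in C_c^\infty((0,\frac12))$ for which the following holds. The noise can be realized together with a $\sigma$-field $\mathcal A$ and independent standard Gaussian variables $\eta_{k,i}$, $k\in\mathbb Z$, $1\le i\le\nu$, independent of $\mathcal A$, so that
\[
\xi_q(\varphi)=A(\varphi)+\sum_{k,i}P_{k,i}(\varphi;\eta_{k,i})
\]
for every bounded $\varphi$ with compact support. Here $A(\varphi)$ is $\mathcal A$-measurable and $P_{k,i}(\varphi;\cdot)$ is a polynomial of degree at most $q$. Its coefficients are $\mathcal A$-measurable, linear in $\varphi$, and bounded in $L^p$ by $C\sup_{[k-1,k]}|\varphi|$. Its coefficient of degree $q$ is $\int\varphi\,h_{k,i}^q$, where $h_{k,i}=h_i(\cdot-k+1)$.
\end{lemma}

\begin{proof}
Take the $h_i$ with disjoint supports. If they are small enough in $H^1$, then by (\ref{uh}) the operator $Ua=\sum a_{k,i}u_{h_{k,i}}$ from $\ell^2$ to $\HH$ has norm at most one. Let $W'$ be an isonormal process independent of $\eta$, and let $\mathcal A=\sigma(W')$. Then
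\[
W(f)=W'\big((1-UU^*)^{1/2}f\big)+\sum_{k,i}\eta_{k,i}\langle u_{h_{k,i}},f\rangle
\]
is isonormal. With this choice, $\xi_1=\xi'+\sum\eta_{k,i}h_{k,i}$, where $\xi'$ is an $\mathcal A$-measurable Gaussian noise.

Mollify at a scale $\epsilon$ so small that the functions $h^\epsilon_{k,i}$ still have disjoint supports. Let $H_r$ be the monic Hermite polynomials. The binomial formula for Wick powers reads
\[
{:}\xi_1^\epsilon(t)^q{:}\;=\;{:}\xi'^\epsilon(t)^q{:}\;+\sum_{k,i}\sum_{r=1}^q\binom qr\,{:}\xi'^\epsilon(t)^{q-r}{:}\;h^\epsilon_{k,i}(t)^rH_r(\eta_{k,i}).
\]
Integrate against $\varphi$ and let $\epsilon\to0$. The left side converges in $L^2$. The terms on the right lie in the mutually orthogonal closed subspaces $L^2(\mathcal A)$ and $L^2(\mathcal A)H_r(\eta_{k,i})$, so each of them converges. The terms of index $k$ are unchanged if $\varphi$ is replaced by $\varphi\1_{[k-1,k]}$. Orthogonality and hypercontractivity then give the bounds. The term $r=q$ gives the leading coefficient.
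\end{proof}

If a polynomial $P$ of degree $d\ge1$ has leading coefficient at least $c$, then $|P(x)|\le u$ forces $x$ to lie within $(u/c)^{1/d}$ of a complex root of $P$. Hence, for a standard Gaussian variable $\eta$,
\begin{equation}\label{ball}
\mathrm{Prob}(|P(\eta)|\le u)\le Cu^{1/d},
\end{equation}
where $C$ depends only on $c$ and $d$.

\begin{lemma}\label{A.neg}
With the notation of Step 4 in the proof of Theorem \ref{T.minimax}, if $N\ge10q$ then $\|(N^{-1}\sum_{j<N}\overline X_j^{\,2})^{-1}\|_4\le C$, uniformly in $M$, $N$ and $\theta\in\Theta$.
\end{lemma}

\begin{proof}
We have $\overline X_j=\xi_q(\varphi_j)$, where $\varphi_j$ is supported in $[0,j+1]$ and $\varphi_j\ge e^{-\theta}/2$ on $[j,j+\frac12]$. Apply Lemma \ref{A.split} with $\nu=1$, and condition on $\mathcal A$ and $(\eta_k)_{k\le j}$. This determines $\overline X_i$ for $i<j$. It leaves $\overline X_j$ a polynomial of degree $q$ in $\eta_{j+1}$, with leading coefficient at least $c$.

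Let $\Xi$ be the sum of $\overline X_j^{\,2}$ over $10q$ consecutive indices. Successive conditioning and (\ref{ball}) give $P(\Xi\le u)\le Cu^5$, so $\E\,\Xi^{-4}\le C$. Now take $\lfloor N/(10q)\rfloor$ disjoint groups of indices and use the convexity of $x\mapsto x^{-4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983), 425--441.

\bibitem{BK} A. Brouste and M. Kleptsyna. Asymptotic properties of MLE for partially observed fractional diffusion system. \emph{Stat. Inference Stoch. Process.} 13 (2010), 1--13.

\bibitem{CTV} A. Chronopoulou, C. A. Tudor and F. G. Viens. Self-similarity parameter estimation and reproduction property for non-Gaussian Hermite processes. \emph{Commun. Stoch. Anal.} 5 (2011), 161--185.

\bibitem{CK} P. \v Coupek and P. K\v r\'\i\v z. Inference for SDEs driven by Hermite processes. Preprint, 2025.

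\bibitem{CKM} P. \v Coupek, P. K\v r\'\i\v z and B. Maslowski. Parameter estimation and singularity of laws on the path space for SDEs driven by Rosenblatt processes. \emph{Stochastic Process. Appl.} 179 (2025), 104499. arXiv:2403.12610.

\bibitem{DM} R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{GS} M. A. Girshick and L. J. Savage. Bayes and minimax estimates for quadratic loss functions. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 53--73.

\bibitem{Gob} E. Gobet. Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. \emph{Bernoulli} 7 (2001), 899--912.

\bibitem{Gor} M. I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{HH} H.-C. Ho and T. Hsing. Limit theorems for functionals of moving averages. \emph{Ann. Probab.} 25 (1997), 1636--1669.

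\bibitem{HN} Y. Hu and D. Nualart. Parameter estimation for fractional Ornstein-Uhlenbeck processes. \emph{Statist. Probab. Lett.} 80 (2010), 1030--1038.

\bibitem{HNZ} Y. Hu, D. Nualart and H. Zhou. Parameter estimation for fractional Ornstein-Uhlenbeck processes of general Hurst parameter. \emph{Stat. Inference Stoch. Process.} 22 (2019), 111--142.

\bibitem{KL} M. L. Kleptsyna and A. Le Breton. Statistical analysis of the fractional Ornstein-Uhlenbeck type process. \emph{Stat. Inference Stoch. Process.} 5 (2002), 229--248.

\bibitem{NT} I. Nourdin and T. T. D. Tran. Statistical inference for Vasicek-type model driven by Hermite processes. \emph{Stochastic Process. Appl.} 129 (2019), 3774--3791. arXiv:1712.05915.

\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{Ta} M. S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.

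\bibitem{Ts} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{TV} C. A. Tudor and F. G. Viens. Variations and estimators for self-similarity parameters via Malliavin calculus. \emph{Ann. Probab.} 37 (2009), 2093--2134.

\end{thebibliography}

\end{document}
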